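\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Dscr{\mathscr{D}}
\newcommand\Mscr{\mathscr{M}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\ii{\mathfrak{i}}
\newcommand\wt{\widetilde}
\newcommand\rto{\rightsquigarrow}

\begin{document}

\begin{center}
{\bf\Large On multipliers for first order operators on Stein manifolds\\[2pt]
and the nonvanishing derivative problem}
\end{center}
\begin{center}
Claude\\
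Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\quad
Let $V$ be a nowhere vanishing holomorphic vector field on a Stein manifold $X$. We prove that there is a holomorphic function $f$ on $X$ such that $Vf$ has no zeros. This is a special case of the following result. Let $\Dscr$ be a first order linear holomorphic differential operator with nowhere vanishing symbol, taking values in a line bundle trivialized by a section $\theta$. Then the map $(u,h)\mapsto e^h\theta-\Dscr u$ is an open surjection, and its fibres have the Runge approximation property. As an application, we obtain a homotopy principle for holomorphic maps $X\to\C^q$, and for $q$-tuples of closed holomorphic $1$-forms with prescribed periods, having rank $q$ on a given holomorphic distribution. The distribution is arbitrary and may have rank $q$. This solves a problem posed by Forstneri\v c in 2003 on functions which are noncritical on every fibre of a given submersion.

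\smallskip
\noindent{\bf Keywords}\quad Stein manifold, holomorphic vector field, multiplier, period problem, Runge approximation, homotopy principle.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\quad 32E10, 32E30, 32M25, 32Q56.
}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

\noindent
In what follows, $X$ is a Stein manifold of dimension $n\ge1$. The space of holomorphic functions on $X$ is denoted by $\Oscr(X)$, and that of holomorphic sections of a vector bundle $E\to X$ by $\Oscr(X,E)$. Both carry the compact-open topology. A {\em multiplier} is a function of the form $e^h$ with $h$ holomorphic.

Gunning and Narasimhan \cite{GN} proved in 1967 that a nowhere vanishing holomorphic $1$-form $\theta$ on an open Riemann surface has a multiplier for which $e^h\theta$ is exact. Kusunoki and Sainouchi \cite{KS} showed that the periods can be prescribed at will. A vector valued version is due to Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL}, who used it to construct minimal surfaces with a given Gauss map. Alarc\'on and L\'opez \cite{AL} then proved that the map sending a full conformal minimal immersion to its Gauss map and flux is open. The idea behind these results is that a multiplier changes the periods of a form while keeping its direction and creating no zeros. We apply this idea to all orbits of a vector field at once.

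\subsection{The multiplier assignment}
Forstneri\v c \cite{F03} proved that every Stein manifold carries a holomorphic function without critical points, and Majcen \cite{Majcen} found closed holomorphic $1$-forms without zeros in every cohomology class. In these theorems the direction in which the form is nonzero cannot be prescribed. The {\em nonvanishing derivative problem} asks whether it can:
\begin{quote}
Given a nowhere vanishing holomorphic vector field $V$ on $X$, is there $f\in\Oscr(X)$ such that $Vf$ has no zeros?
\end{quote}
The question is usually attributed to Gromov; see \cite[\S2.1.5]{Gromov} and \cite[\S9.16]{F17}. Forstneri\v c posed it for the fibres of a submersion $X\to\C^{n-1}$ in \cite[Problem 3]{F03} and \cite[\S7.5, Problem 3]{Fsurvey}. The proofs in \cite{F03} remove the bad locus of an approximating map by means of automorphisms of $\C^n$. They do not reach the present situation, in which the bad locus $\{Vf=0\}$ is a hypersurface and the orbits of $V$ have to be preserved.

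We answer the question in a more general setting. Let $E$ be a holomorphic vector bundle and $L$ a holomorphic line bundle on $X$, and let $\Dscr$ be a first order linear holomorphic differential operator from $E$ to $L$. Its {\em symbol} is the bundle map $s:T^*X\otimes E\to L$ determined by
\[
 \Dscr(\varphi u)=\varphi\,\Dscr u+s(d\varphi\otimes u)
\]
for local functions $\varphi$ and local sections $u$. Given a nowhere vanishing section $\theta\in\Oscr(X,L)$, we consider the {\em multiplier assignment}
\[
 \Mscr:\Oscr(X,E)\times\Oscr(X)\to\Oscr(X,L),\qquad \Mscr(u,h)=e^h\theta-\Dscr u .
\]
The class of $\Mscr(u,h)$ in the cokernel of $\Dscr$ plays the role of the periods of $e^h\theta$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $X$, $\Dscr$, and $\theta$ be as above, and assume that the symbol of $\Dscr$ is nonzero at every point of $X$. Then $\Mscr$ is continuous, open, and surjective.

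Moreover, let $\gamma\in\Oscr(X,L)$, let $K\subset X$ be a compact $\Oscr(X)$-convex set, and let $(u,h)$ be a holomorphic solution of
\begin{equation}\label{eq:main}
 \Dscr u+\gamma=e^h\theta
\end{equation}
on a neighborhood of $K$. Then $(u,h)$ can be approximated uniformly on $K$ by holomorphic solutions of \eqref{eq:main} on $X$.
\end{theorem}

Thus every class in the cokernel of $\Dscr$ has a nowhere vanishing representative homotopic to $\theta$. For $n=1$ and $\Dscr=d$ this is the theorem on periods quoted above. By the Oka principle, every homotopy class of maps $X\to\C^*=\C\setminus\{0\}$ contains a holomorphic one. The choice $\Dscr=V$ therefore gives the following.

\begin{corollary}\label{co:V}
Let $V$ be a nowhere vanishing holomorphic vector field on a Stein manifold $X$. Every continuous map $X\to\C^*$ is homotopic to $Vf$ for some $f\in\Oscr(X)$ such that $Vf$ has no zeros.
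\end{corollary}

Nothing is assumed about the orbits of $V$. They may be dense and their topology may vary, so the cokernel of $V$ is in general infinite dimensional.

We outline the proof of Theorem \ref{th:main}, which has two steps. The first is local and concerns the equation $f_z=e^h$ in coordinates $(z,w)\in\C\times\C^{n-1}$. As a pseudoconvex domain grows, two components of a fibre $\{w=\mathrm{const}\}$ may merge at a saddle point. If we approximate $h$ and integrate, the primitives on the two components differ by a function $\Pi(w)$. This period is small where the components were already joined, and it is uncontrolled elsewhere. The period dominating sprays of multipliers in \cite{AFL,AL} only correct small periods. We replace them by multipliers whose period is {\em exactly linear} in the parameter: for every entire function $Q$,
\begin{equation}\label{eq:residue}
 \frac1{2\pi\ii}\oint_{|\tau|=1}\big(e^{\tau Q(\tau)}-1\big)\frac{d\tau}{\tau^2}=Q(0),\qquad \ii=\sqrt{-1}.
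\end{equation}
To use this identity we first make $f$ describe a loop near the saddle, so that $df=d(1/\tau)$ along the fibres. The level of the saddle can then be raised by an amount which does not depend on $f$; see Proposition \ref{pr:saddle}. In the second step we deduce a Runge theorem on small pseudoconvex sets and globalize it by Grauert's bumping method, in the form used in \cite{HL98,F03}. The idea of gluing by reparametrization, which is insensitive to the size of $h$ away from the overlap, is taken from \cite[Theorem 4.1]{F03}.

\subsection{Transversality to a distribution}
Let $\xi\subset TX$ be a holomorphic subbundle, not necessarily integrable. A {\em $q$-coframe on $\xi$} is a $q$-tuple of pointwise independent continuous sections of $\xi^*$. Recall that every class in $H^1(X,\C)$ is represented by a closed holomorphic $1$-form.

\begin{theorem}\label{th:trans}
Let $\xi\subset TX$ be a holomorphic subbundle, $\vartheta=(\vartheta_1,\ldots,\vartheta_q)$ a $q$-coframe on $\xi$, and $\alpha=(\alpha_1,\ldots,\alpha_q)$ a $q$-tuple of closed holomorphic $1$-forms on $X$. Then there is a holomorphic map $F:X\to\C^q$ such that $(\alpha+dF)|_\xi$ is a $q$-coframe on $\xi$ homotopic to $\vartheta$.

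If $\vartheta=(\alpha+df)|_\xi$ on a neighborhood of a compact $\Oscr(X)$-convex set $K$, with $f$ holomorphic there, then $F$ can be chosen to approximate $f$ uniformly on $K$.
\end{theorem}

For $\xi=TX$, $q<n$, and $\alpha=0$ this is contained in \cite[Theorem 2.5]{F03}. Here the distribution is arbitrary and is kept fixed, and $q$ may equal its rank. The following consequence contains the solution to \cite[Problem 3]{F03}.

\begin{corollary}\label{co:trans}
Let $X$ be a Stein manifold of dimension $n$.
\begin{enumerate}[\rm(a)]
\item Let $\pi:X\to\C^k$, $k<n$, be a holomorphic submersion, and let $\vartheta$ be a continuous $(1,0)$-form with $d\pi_1\wedge\cdots\wedge d\pi_k\wedge\vartheta\ne0$ everywhere. Then $\vartheta$ is homotopic, through forms with this property, to $dF$ for some $F\in\Oscr(X)$.
\item A holomorphic subbundle $\xi\subset TX$ of rank $q$ is trivial if and only if $TX=\xi\oplus\ker dF$ for some holomorphic submersion $F:X\to\C^q$. In particular, if a nonsingular holomorphic foliation of dimension $q$ has trivial tangent bundle, then a single holomorphic map $X\to\C^q$ immerses all its leaves.
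\end{enumerate}
\end{corollary}

The problem in (a) was proposed in \cite{F03} as a sufficient condition for the existence of equidimensional immersions, which correspond to $\xi=TX$ in (b). Our subject is the stronger requirement that a given submersion or distribution be left untouched.

\subsection*{Organization of the paper}
Section \ref{sec:saddle} contains the first step of the proof of Theorem \ref{th:main}, and Section \ref{sec:global} the second. In Section \ref{sec:trans} we prove Theorem \ref{th:trans} and Corollary \ref{co:trans} and comment on the hypotheses.

\section{Runge approximation on saddle domains}\label{sec:saddle}

\noindent
We write the points of $\C^n=\C\times\C^{n-1}$ as $p=(z,w)$, with $z=x+\ii y$, and set $p+\zeta=(z+\zeta,w)$ for $\zeta\in\C$. The {\em fibres} of a set are its intersections with the lines $\{w=\mathrm{const}\}$. A statement holds {\em near} a compact set if it holds on some neighborhood of it. For a sequence, this neighborhood is independent of the index, convergence on it is uniform, and finitely many terms may be discarded.

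We use freely Cartan's Theorems A and B, the Oka--Weil theorem, and the following fact \cite[Theorems 4.3.4 and 5.2.10]{Hormander}. If $\rho$ is continuous and plurisubharmonic near a compact convex set $Z\subset\C^n$, then $Z\cap\{\rho\le0\}$ is polynomially convex; likewise, the sublevel sets of a plurisubharmonic exhaustion of $X$ are $\Oscr(X)$-convex.

A {\em fibre immersion} is a holomorphic function $f$ together with a holomorphic logarithm $h$ of $f_z$. Convergence and approximation of fibre immersions always refer to both $f$ and $h$. If $c(w)$ and $h(z,w)$ are entire and $z_*\in\C$, then
\begin{equation}\label{eq:primitive}
 c(w)+\int_{z_*}^z e^{h(\zeta,w)}\,d\zeta
\end{equation}
is an entire fibre immersion.

\begin{definition}\label{def:saddle}
Let $Z=P\times W$, where $P=\{|x|\le R,\ |y|\le R'\}$ and $W\subset\C^{n-1}$ is compact and convex. A continuous plurisubharmonic function $\rho$ near $Z$ is {\em admissible} if, on $Z$, it is concave in $x$ and convex in $y$, and $\rho(\pm R,w)<0$ for all $w\in W$. We set
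\[
 \Omega(\rho)=Z\cap\{\rho\le0\},\qquad
 \sigma_\rho(w)=\min_{|y|\le R'}\,\max_{|x|\le R}\rho(x+\ii y,w).
\]
An admissible function $\rho$ is a {\em saddle function}, and $\Omega(\rho)$ is a {\em saddle domain}, if $\rho$ is smooth and strictly plurisubharmonic, $\rho_{xx}<0$ on $Z$, and for every $w\in W$ we have $\pm\rho_x(\pm R,w)<0$ and $\rho(\cdot,w)$ has a critical point $z(w)=x(w)+\ii y(w)$ in the interior of $P$.
\end{definition}

Let $\rho$ be admissible. Each point of $\Omega(\rho)$ is joined within its fibre to $(R,w)$ or to $(-R,w)$, by a horizontal segment followed by a vertical one. If $\sigma_\rho(w)\le0$, the fibre contains a horizontal segment crossing $P$, so it is path connected.

If $\rho$ is a saddle function, then $\rho_{yy}>0$ by subharmonicity. Hence $z(w)$ is nondegenerate and
\begin{equation}\label{eq:minimax}
 \rho(x+\ii y(w),w)\le\rho(z(w),w)\le\rho(x(w)+\ii y,w),
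\end{equation}
with equality only at $z(w)$. It follows that the critical point is unique, that $\sigma_\rho(w)=\rho(z(w),w)$ extends smoothly to a neighborhood of $W$, and that $\rho\ge\sigma_\rho$ on $\{\rho_x=0\}$.

This section is devoted to the following result.

\begin{proposition}\label{pr:saddle}
Every fibre immersion near a saddle domain $K$ can be approximated uniformly on $K$ by entire fibre immersions.
\end{proposition}

\subsection{Preparations}
A pair $(A,B)$ of compact sets in a Stein manifold $X$ is a {\em Cartan pair} if $A\cup B$ is $\Oscr(X)$-convex and $\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$. The next two lemmas are versions of the gluing techniques in \cite{F03} and \cite[Chapter 5]{F17}.

\begin{lemma}\label{le:cousin}
Let $(A,B)$ be a Cartan pair. Let $c_j(p,t)$ be holomorphic functions converging near $(A\cap B)\times\{0\}\subset X\times\C$ to a function which is $O(t^2)$. Then there are holomorphic functions $a_j\to0$ near $A$ and $b_j\to0$ near $B$ such that $a_j(p)=b_j(p)+c_j(p,b_j(p))$ near $A\cap B$.
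\end{lemma}

\begin{proof}
Choose small open neighborhoods $A'\supset A$ and $B'\supset B$ such that $O=A'\cup B'$ is a smoothly bounded strongly pseudoconvex domain and $A'\setminus B'$, $B'\setminus A'$ have disjoint closures. Take a smooth function $\chi$ equal to $0$ near the first closure and to $1$ near the second. There is a linear operator $S$, bounded in the sup norm, which solves the $\bar\partial$-equation for bounded closed $(0,1)$-forms on $O$; see \cite{HL84}. For $\phi\in H^\infty(A'\cap B')$ set
\[
 T_A\phi=\chi\phi-S(\phi\,\bar\partial\chi),\qquad
 T_B\phi=(\chi-1)\phi-S(\phi\,\bar\partial\chi).
\]
These are bounded operators into $H^\infty(A')$ and $H^\infty(B')$, and $T_A\phi-T_B\phi=\phi$. For large $j$, the map $\phi\mapsto c_j(\cdot,T_B\phi)$ is a $\frac12$-contraction of a fixed small ball about $0$. Its fixed point $\phi_j$ has norm at most $2\sup|c_j(\cdot,0)|\to0$. Take $a_j=T_A\phi_j$ and $b_j=T_B\phi_j$.
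\end{proof}

\begin{lemma}\label{le:glue}
Let $(A,B)$ be a Cartan pair in $\C^n$, and let $f_j$ and $g_j$ be fibre immersions near $A$ and near $B$, respectively. Assume that near each point of $A\cap B$ there are holomorphic functions $k_j(w)$ such that $f_j-k_j$ and $g_j-k_j$ converge to the same fibre immersion. Then there are fibre immersions $F_j$ near $A\cup B$ with
\[
 F_j(p)=f_j(p+a_j(p))\ \text{near }A,\qquad F_j(p)=g_j(p+b_j(p))\ \text{near }B,
\]
where $a_j$ and $b_j$ are holomorphic and tend to $0$.
\end{lemma}

\begin{proof}
The equation $f_j(p+s)=g_j(p+t)$ does not change if we subtract $k_j$ from both sides. Hence, for $p$ near $A\cap B$, small $t$, and large $j$, it has a unique small solution $s=t+c_j(p,t)$. The functions $c_j$ are holomorphic and tend to $0$. Lemma \ref{le:cousin} gives $a_j$ and $b_j$ for which the two formulas agree near $A\cap B$. If $h_j$ is the logarithm of $f_j$, then $h_j(p+a_j)+\log(1+\partial_za_j)$ is a logarithm of $\partial_zF_j$ near $A$, and similarly near $B$. These logarithms have the same limit near $A\cap B$, so they agree there for large $j$.
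\end{proof}

The following lemma moves a fibre immersion to a new domain, provided that no new period appears along the wall $\{\ell=0\}$.

\begin{lemma}\label{le:move}
Let $\rho$ and $\varrho$ be admissible, with $K=\Omega(\rho)\subset\Omega=\Omega(\varrho)$. Let $D$ be a compact polynomially convex set with $K\subset D\subset Z$, and let $\ell:Z\to\R$ be a continuous function such that $\pm\ell(\pm R,w)>0$ for $w\in W$ and
\begin{equation}\label{eq:wall}
 D\cap\{\ell=0\}\subset\Omega\cap\{\sigma_\varrho\le0\}.
\end{equation}
Let $f$ be a fibre immersion near $\Omega$ with logarithm $h$, and let $h_j$ be entire functions converging to $h$ near $\Omega$. Then there are entire fibre immersions $f_j^\pm$ with logarithm $h_j$, and fibre immersions $F_j$ near $D$, such that:
\begin{enumerate}[\rm(i)]
\item $\Pi_j=f_j^+-f_j^-$ depends only on $w$ and tends to $0$ near $W\cap\{\sigma_\varrho\le0\}$.
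\item $F_j(p)=f_j^\pm(p+a_j^\pm(p))$ near $D\cap\{\pm\ell\ge0\}$, where $a_j^\pm\to0$.
\item $F_j\to f$ near $K$.
\end{enumerate}
\end{lemma}

Such $h_j$ always exist by the Oka--Weil theorem.

\begin{proof}
Choose entire functions $c_j^\pm\to f(\pm R,\cdot)$ near $W$, and define $f_j^\pm$ by \eqref{eq:primitive} with the data $c_j^\pm$, $h_j$, and $z_*=\pm R$. Integrating along paths, we see that $f_j^\pm\to f$ near each point joined to $(\pm R,w)$ within its fibre of $\Omega$. Both sequences thus converge to $f$ near $\Omega\cap\{\sigma_\varrho\le0\}$, which gives (i). By \eqref{eq:wall}, for small $\delta>0$ Lemma \ref{le:glue} applies to $f_j^-$ and $f_j^+$ on the Cartan pair $(D\cap\{\ell\le\delta\},D\cap\{\ell\ge-\delta\})$. This gives (ii).

For (iii), let $p=(z,w)\in K$ with $\pm\ell(p)\ge0$. It is enough to check that $f_j^\pm\to f$ near $p$. We know this if $\sigma_\varrho(w)\le0$. Otherwise $\ell$ has no zeros on the fibre of $K$ over $w$, by \eqref{eq:wall}. The point $p$ is joined in that fibre to $(R,w)$ or $(-R,w)$, and the sign of $\ell$ forces it to be $(\pm R,w)$.
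\end{proof}

\begin{lemma}\label{le:psh}
If $\rho$ is a saddle function, then $\sigma=\sigma_\rho$ is strictly plurisubharmonic near $W$.
\end{lemma}

\begin{proof}
Fix $w_0\in W$ and $0\ne v\in\C^{n-1}$. With $\zeta=z-z(w)$, near $(z(w_0),w_0)$ we have
\[
 \rho=\sigma(w)+a|\zeta|^2+\Re(b\zeta^2)+o(|\zeta|^2),\qquad 0<a<|b|,
\]
since the critical point is a saddle. Write $z(w_0+sv)=z(w_0)+\mu s+\nu\bar s+O(|s|^2)$ for $s\in\C$. Choose $\nu'\in\C$ with $|\nu'|=|\nu|$ and $b\nu\nu'\ge0$. On the holomorphic disc $s\mapsto(z(w_0)+(\mu+\nu')s,\,w_0+sv)$ we have $\zeta=\nu's-\nu\bar s+O(|s|^2)$. The coefficient of $|s|^2$ in $\rho-\sigma$ is therefore $2(a-|b|)|\nu|^2\le0$. The coefficient of $|s|^2$ in $\rho$ is positive, hence so is the one in $\sigma$.
\end{proof}

\begin{lemma}\label{le:extend}
Let $S\subset\C\times\C^{n-1}$ be compact and polynomially convex, and let $\Pi_j(w)$ be entire functions tending to $0$ near $\{w:(0,w)\in S\}$. Then there are entire functions $Q_j(\tau,w)$ with $Q_j(0,\cdot)=\Pi_j$ and $Q_j\to0$ near $S$.
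\end{lemma}

\begin{proof}
Take a Stein Runge neighborhood $O$ of $S$ such that $\Pi_j\to0$ on $O_0=O\cap\{\tau=0\}$. The restriction map $\Oscr(O)\to\Oscr(O_0)$ is surjective, hence open. So there are $\wt Q_j\to0$ in $\Oscr(O)$ which equal $\Pi_j$ on $O_0$. The function $(\wt Q_j-\Pi_j)/\tau$ is holomorphic on $O$. Approximate it within $1/j$, on a fixed compact neighborhood of $S$, by an entire function $R_j$, and set $Q_j=\Pi_j+\tau R_j$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:saddle}}
Let $K=\Omega(\rho)$ with $\rho$ a saddle function, and write $\sigma=\sigma_\rho$. For compact sets $D,D'\supset K$ we write $D\rto D'$ if every fibre immersion near $D$ can be approximated uniformly on $K$ by fibre immersions near $D'$. This relation is transitive. The proposition reduces to the following.

\begin{claim}\label{cl:gain}
Given $r>0$ and $w_0\in W$, there are an open ball $N\subset\C^{n-1}$ centered at $w_0$ and a number $\epsilon>0$ with the following property. If $\beta\le\beta'$ are smooth functions on $\C^{n-1}$ within $\epsilon$ of the constant $r$ in the $\Cscr^2$ norm, and $\kappa=\beta'-\beta$ is supported in $N$, then
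\[
 \Omega(\rho-\beta)\rto\Omega(\rho-\beta').
\]
\end{claim}

Assume the claim and fix $r>0$. Cover $W$ by finitely many of the balls $N$, and take smooth functions $\chi_i\ge0$ supported in them with $\sum\chi_i=1$ near $W$. Applying the claim to the successive functions $r-\delta+2\delta\sum_{i\le k}\chi_i$ gives
\[
 \Omega(\rho-r+\delta)\rto\Omega(\rho-r-\delta)\quad\text{for all small }\delta>0.
\]
A fibre immersion $f$ near $K$ is defined near $\Omega(\rho-r)$ for some $r>0$. It follows that the set of $r$ for which $f$ is a uniform limit on $K$ of fibre immersions near $\Omega(\rho-r)$ has no finite supremum. For large $r$ we have $\Omega(\rho-r)=Z$. On this convex set, approximation by entire fibre immersions follows from \eqref{eq:primitive} and the Oka--Weil theorem. It remains to prove the claim.

\begin{proof}[Proof of Claim \ref{cl:gain}]
All constants below depend only on $\rho$, $Z$, $r$, and $w_0$. They do not depend on $\beta$, $\beta'$, or the fibre immersion to be approximated. The number $\epsilon<r/2$ is chosen last.

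We begin by widening and displacing the domain. For a small $\eta>0$,
\[
 \rho_1=\rho-\eta\rho_x^2
\]
is a saddle function with the same critical points and critical values as $\rho$. Lemma \ref{le:move} with $\ell=-\rho_x$ gives
\begin{equation}\label{eq:first}
 \Omega(\rho-\beta)\rto\Omega(\rho_1-\beta),
\end{equation}
because $\rho_1=\rho\ge\sigma$ on $\{\ell=0\}$.

Let $z_0=z(w_0)$ and $p_0=(z_0,w_0)$. Let $H$ and $H_1$ be the real Hessians of $\rho(\cdot,w_0)$ and $\rho_1(\cdot,w_0)$ at $z_0$, so that
\[
 H_1(\zeta,\zeta)=H(\zeta,\zeta)-2\eta H(1,\zeta)^2 .
\]
The form $H$ is indefinite and $H(1,1)<0$, so $H(1,\zeta)\ne0$ for every nonzero null vector $\zeta$ of $H$. Perturbing such a vector, we find $\zeta\in\C$ with
\begin{equation}\label{eq:zeta}
 H(\zeta,\zeta)>0>H_1(\zeta,\zeta).
\end{equation}
Replacing $\zeta$ by $-\zeta$ if necessary, $H_1$ is negative on the whole segment $I=[1,\zeta]\subset\C$. No vector in $I$ is vertical, since $H_1(\ii,\ii)>0$.

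Choose small balls $B_2\Subset B_1\Subset B_0$ centered at $p_0$, lying over the interior of $P$, with two properties. First, the second derivative of $\rho_1$ in each real direction $v\in I$ is negative on $B_0$. Second, for $p=(z,w)\in B_1$ and $v\in I$, the line $p+\R v$ meets the line $\{x=x(w)\}$ of the same fibre inside $B_0$. Concavity along the first line and \eqref{eq:minimax} give, for $w\in W$,
\begin{equation}\label{eq:ridge}
 \partial_v\rho_1(p)=0\ \Longrightarrow\ \rho_1(p)\ge\sigma(w),\ \text{with equality only if }z=z(w).
\end{equation}
Here $p\in B_1$ and $v\in I$. The same holds for $v=1$ and all $z$ near $P$.

Take a smooth map $Y:\C^n\to I$ equal to $\zeta$ near $p_0$ and to $1$ outside $B_2$. For a small $t>0$ set
\begin{gather*}
 \rho_2(p)=\rho_1(p-tY(p)),\\
 \ell_1(p)=-(\partial_{Y(p)}\rho_1)(p),\qquad
 \ell_2(p)=-(\partial_{Y(p)}\rho_1)(p-tY(p)).
\end{gather*}
If $t$ is small enough, then $\rho_2$ is a saddle function with critical values $\sigma$, we have $\rho_2<\rho+r/2$ on $Z$, and $\pm\ell_i(\pm R,w)>0$ for $i=1,2$. By \eqref{eq:ridge} and strict concavity in the direction $Y(p)$, there is $c>0$ such that
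\begin{alignat}{2}
 \sigma&\le\rho_1,\quad \rho_2\le\rho_1&\qquad&\text{on }\{\ell_1=0\},\label{eq:l1}\\
 \sigma&\le\rho_2,\quad \rho_1\le\rho_2-ct^2&&\text{on }\{\ell_2=0\}.\label{eq:l2}
\end{alignat}
In \eqref{eq:l2}, equality $\sigma=\rho_2$ holds only at the critical point of $\rho_2(\cdot,w)$. Lemma \ref{le:move} and \eqref{eq:l1} give $\Omega(\rho_2-\beta')\rto\Omega(\rho_1-\beta')$, and the latter set contains $\Omega(\rho-\beta')$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 \Omega(\rho-\beta)\rto\Omega(\rho_2-\beta').
\end{equation}

\smallskip
\noindent{\em Case 1: $\sigma(w_0)\ne r$.}
Choose $N$ and $\epsilon<ct^2/2$ such that $|\sigma-r|>\epsilon$ on $N\cap W$. The conditions $\sigma\le\beta$ and $\sigma\le\beta'$ are then equivalent on $W$. By \eqref{eq:l2}, Lemma \ref{le:move} with $\ell=\ell_2$ gives $\Omega(\rho_1-\beta)\rto\Omega(\rho_2-\beta')$. Together with \eqref{eq:first} this proves \eqref{eq:goal}.

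\smallskip
\noindent{\em Case 2: $\sigma(w_0)=r$.}
Set $z_1=x_1+\ii y_1=z_0+t\zeta$ and $p_1=(z_1,w_0)$. If $t$ was chosen small enough, then $z_1$ is the critical point of $\rho_2(\cdot,w_0)$, and \eqref{eq:zeta} gives
\begin{equation}\label{eq:p1}
 \rho(p_1)>r>\rho_1(p_1).
\end{equation}
We proceed in four steps.

\smallskip
\noindent{\em Step 1: flattening the saddle.}
For a small $\lambda>0$ set
\[
 \rho_3(p)=\max_{s\in[-5\lambda,5\lambda]}\rho_2(p+s),\qquad D=\Omega(\rho_3-\beta').
\]
The function $\rho_3$ is admissible and remains plurisubharmonic after adding any sufficiently $\Cscr^2$-small function. It satisfies $\rho_3<\rho+r/2$ and $\sigma_{\rho_3}=\sigma$, and it equals $\rho_2$ on $\{(\rho_2)_x=0\}$. Lemma \ref{le:move} with $\ell=-(\rho_2)_x$ gives $D\rto\Omega(\rho_2-\beta')$. So we only need to show that $\Omega(\rho-\beta)\rto D$.

Consider the points $z_\pm=z_1\pm\pi\lambda$ and the rectangles
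\begin{align*}
 T&=\{|x-x_1|\le(\pi+\tfrac1{10})\lambda,\ |y-y_1|\le\tfrac1{10}\lambda\},\\
 T^\circ&=\{|x-x_1|<(\pi-\tfrac1{10})\lambda,\ |y-y_1|<\tfrac1{20}\lambda\},\\
 T^\pm&=T\cap\{\pm(x-x_1)\ge(\pi-\tfrac1{10})\lambda\}\ni z_\pm .
\end{align*}
Let $N'$ be a small closed ball centered at $w_0$, let $N$ be the concentric open ball of half the radius, and set $U=T\times(N'\cap W)$.

By \eqref{eq:p1}, a polynomial separates $p_1$ from $\Omega(\rho-r')$ for some $r'>r$. Kallin's lemma \cite[Theorem 1.6.19]{Stout} then shows that, for small $\lambda$, $N'$, and $\epsilon$,
\begin{equation}\label{eq:U}
 \begin{gathered}
 U\cap\Omega(\rho-\beta)=\varnothing,\qquad U\subset\Omega(\rho_1-\beta),\\
 U\cup\Omega(\rho-\beta)\ \text{is polynomially convex}.
 \end{gathered}
\end{equation}
Fix such a $\lambda$, and a smooth function $\chi:\C\to[0,1]$ supported in $T^\circ$ and equal to $1$ near $z_1$. After shrinking $N'$ and $\epsilon$, the following hold.
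\begin{enumerate}[\rm(a)]
\item On $D\cap U$ we have $\sigma(w)\le\beta'(w)$ and $|y-y_1|<\lambda/20$.
\item $\pm\ell_2>0$ on $C^\pm:=D\cap(T^\pm\times N')$.
\item $\chi(z)=1$ at the points of $D\cap\{\ell_2=0\}$ with $w\in N'$.
\end{enumerate}
Indeed, for $w\in N'$ the critical point $x_2(w)+\ii y_2(w)$ of $\rho_2(\cdot,w)$ is within $\lambda$ of $z_1$. Hence on $U$ we have
\[
 \rho_3(z,w)\ge\rho_2(x_2(w)+\ii y,w)\ge\sigma(w)+c'|y-y_2(w)|^2
\]
for a constant $c'>0$. This proves (a), and it shows that $D\cap U$ shrinks into $\{y=y_1,\ w=w_0\}$ as $N'$ and $\epsilon$ shrink. For $s>0$, the point $z_1\pm s$ of $P$ is joined to $\pm R$ by a horizontal and a vertical segment on which $\rho_2(\cdot,w_0)<\sigma(w_0)$. By \eqref{eq:l2}, $\ell_2$ has no zeros on these segments, so (b) follows by compactness. Finally, $p_1$ is the only point over $w_0$ with $\ell_2=0$ and $\rho_2\le r$. Since $\rho_2\le\rho_3$, compactness gives (c).

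\smallskip
\noindent{\em Step 2: making a loop.}
Set $\tau_0(z)=-e^{\ii(z-z_1)/\lambda}$. The function $1/\tau_0$ is an entire fibre immersion; call its logarithm $h_0$. By \eqref{eq:U}, when applying Lemma \ref{le:move} to obtain \eqref{eq:first} we may choose the functions $h_j$ so that, in addition, $h_j\to h_0$ near $U$. Since $\rho_1<\rho$ on $U$, the function $\rho_x$ has constant sign there. By Lemma \ref{le:move}(ii), the resulting fibre immersions converge to $1/\tau_0$ near $U$ after subtracting suitable functions of $w$.

It is thus enough to approximate on $K$ a fibre immersion $f$ near $\Omega(\rho_1-\beta)$ which has the form
\begin{equation}\label{eq:loop}
 f=k(w)+\frac1{\tau(z,w)}\ \text{ near }U,\qquad |\tau-\tau_0|<\frac1{10}.
\end{equation}
Fix such an $f$, with logarithm $h$. We have $|\tau|<2$ on $U$, and $|\tau-1|<\frac12$ at the points of $U$ with $z\in T^\pm$. The path $\tau([z_-,z_+],w)$, closed up by a segment in the disc $|\tau-1|<\frac12$, winds once around $0$.

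\smallskip
\noindent{\em Step 3: raising the level away from the saddle.}
The set
\[
 D'=Z\cap\{\rho_3\le\beta+\kappa(w)(1-\chi(z))\}
\]
is polynomially convex for small $\epsilon$. It satisfies $K\subset D'\subset D$ and $D\setminus D'\subset T^\circ\times N$. By (c) and \eqref{eq:l2}, on $D'\cap\{\ell_2=0\}$ we have $\rho_2\le\rho_3\le\beta$, hence $\rho_1\le\beta$ and $\sigma\le\beta$. So Lemma \ref{le:move} applies to $f$, $\Omega(\rho_1-\beta)$, $D'$, and $\ell_2$. Let $f_j^\pm$, $\Pi_j$, and $F_j$ be the sequences it provides. Then $\Pi_j\to0$ near $W\cap\{\sigma\le\beta\}$. Since $U\subset\Omega(\rho_1-\beta)$, we also have
\begin{equation}\label{eq:modw}
 f_j^\pm-f_j^\pm(z_-,\cdot)\to f-f(z_-,\cdot)\quad\text{near }U.
\end{equation}
There is no bound for $\Pi_j$ on $\{\beta<\sigma\le\beta'\}$.

\smallskip
\noindent{\em Step 4: correcting the period.}
Let $\psi(\tau)=|\tau-2|^2-4$, and set
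\[
 S=\{(\tau,w):|\tau|\le2,\ w\in W,\ \sigma(w)-\beta(w)+\kappa(w)\psi(\tau)\le0\}.
\]
Below, $C$ denotes constants independent of $\epsilon$. Since $\kappa\ge0$ on $\C^{n-1}$ and its second derivatives are bounded by $2\epsilon$, Taylor's formula gives $|d\kappa|^2\le C\epsilon\kappa$. For $|\tau|\le3$, the Levi form of $\kappa\psi$ on a vector $(a,v)\in\C\times\C^{n-1}$ is therefore at least
\[
 \kappa|a|^2-C\sqrt{\epsilon\kappa}\,|a||v|-C\epsilon|v|^2\ge-C\epsilon|v|^2 .
\]
By Lemma \ref{le:psh}, for small $\epsilon$ the function defining $S$ is plurisubharmonic, so $S$ is polynomially convex. Its slice $\tau=0$ is $W\cap\{\sigma\le\beta\}$. Lemma \ref{le:extend} provides entire functions $Q_j$ with
\begin{equation}\label{eq:Q}
 Q_j(0,w)=-\frac{\Pi_j(w)}{2\pi\ii},\qquad Q_j\to0\ \text{near }S.
\end{equation}
Since $\psi\le-1$ on the disc $|\tau-1|\le\frac12$, the set $S$ contains both
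\begin{equation}\label{eq:inS}
 \begin{gathered}
 \{|\tau-1|\le\tfrac12\}\times\{w\in W:\sigma\le\beta'\}\quad\text{and}\\
 \{|\tau|\le2\}\times\{w\in W\setminus N:\sigma\le\beta\}.
 \end{gathered}
\end{equation}

With $\tau=\tau(z,w)$ as in \eqref{eq:loop}, define fibre immersions near $U$ by
\[
 G_j(z,w)=f_j^-(z_-,w)+\int_{z_-}^z e^{\tau Q_j(\tau,w)}f_z\,dz ,
\]
with logarithm $h+\tau Q_j$. Let $C^0=(D\cap U)\cap\{w\notin N\}$. We assert that
\begin{equation}\label{eq:match}
 G_j-f_j^\pm\to0\quad\text{near }C^\pm\cup C^0,
\end{equation}
and that the difference of the logarithms tends to $0$ there as well.

The statement on logarithms follows from (a), \eqref{eq:Q}, and \eqref{eq:inS}. Over the $w$-projection of $C^0$, the multiplier tends to $1$ for all $z\in T$, and $\Pi_j\to0$. So \eqref{eq:modw} gives \eqref{eq:match} near $C^0$ for both signs. Over $N'\cap W\cap\{\sigma\le\beta'\}$, the multiplier tends to $1$ for $z\in T^\pm$. As $G_j=f_j^-$ at $z_-$, this gives \eqref{eq:match} near $C^-$. For $C^+$ it remains to compare the values at $z_+$. By \eqref{eq:modw} and \eqref{eq:loop},
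\[
 (G_j-f_j^+)(z_+,w)=-\int_{\tau([z_-,z_+],w)}\big(e^{\tau Q_j(\tau,w)}-1\big)\frac{d\tau}{\tau^2}-\Pi_j(w)+o(1).
\]
Closing up the path inside the disc $|\tau-1|<\frac12$ changes the integral by $o(1)$. By \eqref{eq:residue} and \eqref{eq:Q}, the right hand side equals
\[
 -2\pi\ii\,Q_j(0,w)-\Pi_j(w)+o(1)=o(1),
\]
uniformly near $N'\cap W\cap\{\sigma\le\beta'\}$. This proves \eqref{eq:match}.

Finally, $A=D\setminus(T^\circ\times N)$ and $B=D\cap U$ form a Cartan pair with union $D$. We have $K\subset A\subset D'$ by \eqref{eq:U} and Step 3, and $A\cap B=C^-\cup C^+\cup C^0$ by (a). Let $p\in A\cap B$, and choose a sign with $\pm\ell_2(p)\ge0$. By (b), $p\in C^\pm\cup C^0$. Put $k_j=f_j^\pm(z_-,\cdot)$. By Lemma \ref{le:move}(ii), \eqref{eq:modw}, and \eqref{eq:match}, both $F_j-k_j$ and $G_j-k_j$ converge to $f-f(z_-,\cdot)$ near $p$. Lemma \ref{le:glue} glues $F_j$ and $G_j$ into fibre immersions near $D$, and these converge to $f$ near $K$. This proves the claim, and with it Proposition \ref{pr:saddle}.
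\end{proof}

\section{Completion of the proof of Theorem \ref{th:main}}\label{sec:global}

\noindent
We say that a fibre immersion is {\em approximable} on a compact set if it is the limit, near that set, of entire fibre immersions. We first pass from saddle domains to the sets which occur in the bumping method.

\begin{proposition}\label{pr:local}
Let $\rho$ be a smooth real function on $\C^n$ such that $\rho-\frac32x^2$ is strictly plurisubharmonic and $\rho_{xx}\le\frac52$ everywhere. Let $P_0\subset\C$ be a closed rectangle with sides parallel to the axes, and let $W_0\subset\C^{n-1}$ be compact and convex. Then every fibre immersion $f$ near $K=(P_0\times W_0)\cap\{\rho\le0\}$ is approximable on $K$.
\end{proposition}

\begin{proof}
We start with three observations.

(1) Let $\varrho$ be smooth and strictly plurisubharmonic on $\C^n$, with $\varrho_{xx}\le-c<0$, and let $W$ be compact and convex. Then $\varrho$ is a saddle function on $P\times W$ for all large $R$ and $R'$. Indeed, $\varrho_{yy}>c$, so the Jacobian of $(x,y)\mapsto(-\varrho_x,\varrho_y)$ has symmetric part at least $c$ times the identity. This map is therefore a diffeomorphism of $\R^2$, and its zero depends continuously on $w$. Also, $\varrho(\pm R,w)$ and $\pm\varrho_x(\pm R,w)$ tend to $-\infty$ as $R\to\infty$, uniformly on $W$.

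(2) Let $\Lambda\subset K$ be compact, and suppose that $f$ is approximable on $\Lambda\cap\{x\le s\}$ and on $\Lambda\cap\{x\ge s\}$. Suppose also that, for every neighborhood $O$ of $\Lambda\cap\{x=s\}$, there is a saddle domain $\Omega$ with
\begin{equation}\label{eq:window}
 \Lambda\subset\operatorname{int}\Omega,\qquad \Omega\cap\{x=s\}\subset O.
\end{equation}
Then $f$ is approximable on $\Lambda$. To see this, choose $O$ so that both approximating sequences converge to $f$ on $O$. For small $\delta>0$, Lemma \ref{le:glue} glues them on the Cartan pair $(\Omega\cap\{x\le s+\delta\},\Omega\cap\{x\ge s-\delta\})$. We obtain fibre immersions near $\Omega$ converging to $f$ near $\Lambda$, and we apply Proposition \ref{pr:saddle} to each of them.

(3) Suppose that, for every $s$ with $\Lambda\cap\{x\le s\}$ and $\Lambda\cap\{x\ge s\}$ both nonempty, domains as in \eqref{eq:window} exist. If $f$ is approximable on every slice $\Lambda\cap\{x=s\}$, then it is approximable on $\Lambda$. Indeed, let $s_*$ be the supremum of those $s$ for which $f$ is approximable on $\Lambda\cap\{x\le s\}$, and suppose that it is finite. For small $\delta>0$, $f$ is approximable on $\Lambda\cap\{|x-s_*|\le\delta\}$ and on $\Lambda\cap\{x\le s_*-\delta\}$. By (2) it is approximable on $\Lambda\cap\{x\le s_*+\delta\}$, a contradiction.

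Rotating the variable $z$ shows that (1)--(3) also hold with $x$ and $y$ interchanged. Denote by $W_\epsilon$ the closed $\epsilon$-neighborhood of $W_0$.

Let $z_0=x_0+\ii y_0\in P_0$. The set $K\cap\{z=z_0\}$ has a neighborhood in the domain of $f$ which is the product of a closed disc and a compact polynomially convex set. By \eqref{eq:primitive} and the Oka--Weil theorem, $f$ is approximable on $K\cap\{z=z_0\}$.

Next let $\Lambda=K\cap\{x=x_0\}$, and consider
\[
 \varrho=\rho(z_0,w)-\epsilon+M\big(2(x-x_0)^2-(y-y_0)^2\big).
\]
By (1), this defines a saddle domain $\Omega$ over $W_\epsilon$, with the roles of $x$ and $y$ interchanged. On $\Lambda$ we have $\rho(z_0,w)\le C|y-y_0|$ for some constant $C$. Hence $\Lambda\subset\operatorname{int}\Omega$ if $M>C^2/\epsilon$ and $P$ is large. As $\epsilon\to0$ and $M\to\infty$, the set $\Omega\cap\{y=y_0\}$ shrinks to $\Lambda\cap\{y=y_0\}$. By (3), $f$ is approximable on $K\cap\{x=x_0\}$.

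Finally, let $\phi(y)\ge0$ be a smooth convex function vanishing exactly on the $y$-range of $P_0$, and consider
\[
 \varrho=\rho-\epsilon-\tfrac32(x-x_0)^2+M\phi(y).
\]
It is strictly plurisubharmonic and $\varrho_{xx}\le-\frac12$. By (1), it defines a saddle domain $\Omega$ over $W_\epsilon$ containing $K$ in its interior. Since $\rho_{yy}>\frac12$, the function $\rho$ is bounded below on $\{x=x_0,\ w\in W_1\}$. Hence $\Omega\cap\{x=x_0\}$ shrinks to $K\cap\{x=x_0\}$ as $\epsilon\to0$ and $M\to\infty$. By (3), $f$ is approximable on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We trivialize $L$ by $\theta$, so that \eqref{eq:main} reads $\Dscr u+\gamma=e^h$. A holomorphic pair $(u,h)$ satisfying this equation is called a {\em solution}. We prove the approximation statement first, allowing $K=\varnothing$.

Choose a smooth strictly plurisubharmonic exhaustion $\rho$ of $X$ which is negative on $K$ and such that the given solution is defined near $\{\rho\le0\}$; see \cite[Theorem 5.1.6]{Hormander}. It suffices to prove the following.
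\begin{itemize}
\item[$(*)$] For each $c\in\R$ and all small $\delta>0$, every solution near $\{\rho\le c-\delta\}$ can be approximated uniformly on that set by solutions near $\{\rho\le c+\delta\}$.
\end{itemize}
Indeed, the supremum argument used after Claim \ref{cl:gain} then shows that a solution near $\{\rho\le i\}$ can be approximated on that set by solutions near $\{\rho\le i+1\}$. Doing this for $i=0,1,2,\ldots$ with summable errors, we obtain a solution on $X$ in the limit.

Let $p\in\{\rho=c\}$. Since the symbol is nonzero at $p$, Cartan's Theorem A gives a section $v\in\Oscr(X,E)$ such that the vector field $V$ defined by
\[
 \Dscr(\varphi v)=V\varphi+\varphi\,\Dscr v
\]
is nonzero at $p$. Choose coordinates $(z,w)$ centered at $p$ with $V=\partial_z$. Adding a linear function of $w$ to $z$, we make $\partial_z$ orthogonal to $\{z=0\}$ for the Levi form of $\rho$ at $p$. Multiplying $z$ and $v$ by suitable constants, we keep $V=\partial_z$ and arrange that $\rho_{z\bar z}(p)=1$ and that $\rho_{zz}(p)$ is real and nonpositive. At $p$, the function $\rho-\frac32x^2$ is then strictly plurisubharmonic and $\rho_{xx}\le2$.

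Cut off the remainder in the second order Taylor expansion of $\rho$ at a small scale. This gives a function on $\C^n$ which equals $\rho$ near $0$ and whose Hessian is everywhere as close as we wish to that of $\rho$ at $p$. Consequently $p$ has a compact neighborhood $Z_p=P_0\times W_0$ in the chart with the following property. Proposition \ref{pr:local} applies to $Z_p\cap\{\wt\rho\le0\}$ whenever $\wt\rho$ differs from $\rho$, near $Z_p$, by a constant plus a sufficiently $\Cscr^2$-small function.

Cover $\{\rho=c\}$ by the interiors of finitely many such sets $Z_1,\ldots,Z_m$. Choose open sets $O_k\Subset\operatorname{int}Z_k$ and smooth functions $\chi_k\ge0$ supported in $O_k$, with $\sum\chi_k\le1$ on $X$ and $\sum\chi_k=1$ near $\{\rho=c\}$. For small $\delta>0$ the sets
\[
 D_k=\Big\{\rho\le c-\delta+2\delta\sum_{i\le k}\chi_i\Big\},\qquad k=0,\ldots,m,
\]
are $\Oscr(X)$-convex, $D_0=\{\rho\le c-\delta\}$, $D_m=\{\rho\le c+\delta\}$, and Proposition \ref{pr:local} applies to each $D_{k-1}\cap Z_k$. So we must approximate a solution $(u,h)$ near $D_{k-1}$ by solutions near $D_k$. By the Oka--Weil theorem, and after a small change of $h$, we may assume that $u\in\Oscr(X,E)$.

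Let $v$ and $(z,w)$ be the section and the coordinates attached to $Z_k$. Near $Z_k$ define
\[
 \mu=\exp\int_0^z\Dscr v\,dz,\qquad f=\int_0^z\mu\,(\Dscr u+\gamma)\,dz .
\]
For every holomorphic function $\varphi$ we then have
\begin{equation}\label{eq:conj}
 \Dscr(u+\varphi v)+\gamma=\mu^{-1}(\mu\varphi+f)_z .
\end{equation}
Near $D_{k-1}\cap Z_k$, the function $f$ is a fibre immersion with logarithm $h+\log\mu$. By Proposition \ref{pr:local}, there are entire fibre immersions $F_j$ converging to $f$ near this set.

The sets $A=D_k\setminus O_k\subset D_{k-1}$ and $B=D_k\cap Z_k$ form a Cartan pair with union $D_k$. The functions
\[
 c_j(p,t)=\frac{F_j(p+t)-f(p)}{\mu(p)e^{h(p)}}-t
\]
converge near $(A\cap B)\times\{0\}$, and their limit is $O(t^2)$ because $f_z=\mu e^h$. Let $a_j$ and $b_j$ be given by Lemma \ref{le:cousin}. The formulas
\[
 \varphi_j=e^ha_j\ \text{ near }A,\qquad
 \varphi_j(p)=\frac{F_j(p+b_j(p))-f(p)}{\mu(p)}\ \text{ near }B
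\]
agree near $A\cap B$. They define holomorphic functions near $D_k$ which tend to $0$ near $D_{k-1}$. Set $u_j=u+\varphi_jv$.

Near $A$ we have $\Dscr u_j+\gamma\to e^h$, so this function has a logarithm converging to $h$. Near $B$, \eqref{eq:conj} shows that it equals
\[
 \mu^{-1}\,(\partial_zF_j)(p+b_j(p))\,(1+\partial_zb_j).
\]
This has a holomorphic logarithm near $B$, which converges to $h$ near $B\cap D_{k-1}$. For large $j$ the two logarithms agree near $A\cap B$. We thus obtain solutions $(u_j,h_j)$ near $D_k$ converging to $(u,h)$ near $D_{k-1}$. This proves $(*)$ and the approximation statement.

The case $K=\varnothing$ says that $\Mscr$ is surjective, and continuity follows from the Cauchy estimates. To see that $\Mscr$ is open, let $\gamma_0=\Mscr(u_0,h_0)$, let $K$ be a compact $\Oscr(X)$-convex set, and let $K'$ be a compact neighborhood of $K$. If $\gamma$ is close to $\gamma_0$ on $K'$, then near $K$ we have $\Dscr u_0+\gamma=e^{h}$ with $h$ close to $h_0$. Approximating $(u_0,h)$ on $K$, we find a point of $\Mscr^{-1}(\gamma)$ close to $(u_0,h_0)$ on $K$. Hence $\Mscr$ is open.
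\end{proof}

\section{On transversality to a distribution}\label{sec:trans}

\subsection{Proof of Theorem \ref{th:trans} and Corollary \ref{co:trans}}
We prove both assertions of the theorem together, allowing $K=\varnothing$. Put $\vartheta^0=(\alpha+df)|_\xi$ near $K$.

The $q$-coframes on $\xi$ are the sections of a holomorphic fibre bundle whose fibre is a complex homogeneous manifold. By the Oka--Grauert principle with approximation \cite[Theorem 5.4.4]{F17}, a continuous section which is holomorphic near an $\Oscr(X)$-convex compact set is homotopic to holomorphic sections approximating it there. So we may assume that $\vartheta$ is holomorphic on $X$ and as close as we wish to $\vartheta^0$ on a fixed $\Oscr(X)$-convex neighborhood of $K$. We shall replace its components one at a time, shrinking this neighborhood slightly at each step.

Suppose that the first $i-1$ components have been replaced. By Cartan's Theorem B there is a holomorphic section $V$ of $\xi$ with
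\begin{equation}\label{eq:dual}
 \vartheta_i(V)=1,\qquad \vartheta_k(V)=0\quad(k\ne i).
\end{equation}
We can choose $V$ bounded near $K$ independently of how close $\vartheta$ is to $\vartheta^0$. Indeed, a fixed holomorphic right inverse of $\vartheta^0$ near $K$ yields a local solution of \eqref{eq:dual} with such a bound. It differs from a global solution by a section of $\ker\vartheta$, to which the Oka--Weil theorem applies.

It follows that $Vf_i+\alpha_i(V)=\vartheta_i^0(V)$ is close to $1$ near $K$, so it has a holomorphic logarithm there. The field $V$ has no zeros. Theorem \ref{th:main}, with $\Dscr=V$ and $\gamma=\alpha_i(V)$, gives $F_i,h\in\Oscr(X)$ such that $F_i$ is close to $f_i$ on a neighborhood of $K$ and
\[
 (\alpha_i+dF_i)(V)=e^h\quad\text{on }X.
\]
Deform $\vartheta_i$ to $e^h\vartheta_i$ through the forms $e^{sh}\vartheta_i$, $0\le s\le1$, and then linearly to $(\alpha_i+dF_i)|_\xi$. None of these forms vanishes on $V$ at any point. By \eqref{eq:dual}, together with the other components they form a homotopy of $q$-coframes on $\xi$. The last of these coframes is holomorphic and still close to $\vartheta^0$ near $K$. After $q$ steps the theorem is proved.

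For Corollary \ref{co:trans}(a), take $\xi=\ker d\pi$, $q=1$, and $\alpha=0$. The resulting homotopy on $\xi$ extends to a homotopy from $\vartheta$ to $dF$ by linear interpolation on a complement of $\xi$ in $TX$. For (b), apply the theorem with $\alpha=0$ to a trivialization of $\xi$. Conversely, if $TX=\xi\oplus\ker dF$, then $dF$ trivializes $\xi$. \qed

\subsection{Two remarks on the hypotheses}
First, the multiplier in Theorem \ref{th:main} cannot be dispensed with. For $V=z\partial_z$ on $\C^*$ the equation $Vf=1$ has no solution. Sc\'ardua \cite[Proposition 5.1]{Scardua} observed that a nowhere vanishing field $V$ on a Stein surface need not admit any closed holomorphic $1$-form $\omega$ with $\omega(V)=1$. By Theorem \ref{th:trans}, the weaker condition that $\omega(V)$ have no zeros can be met in every cohomology class.

Second, the assumption on the symbol cannot simply be omitted, since $Vf$ vanishes at every zero of $V$. Our proof also uses in an essential way that $\Dscr$ has order one, because the gluing relies on reparametrizing the orbits of a vector field. We do not know whether Theorem \ref{th:main} holds for operators of higher order.

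\end{document}
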